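\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Tur\'an's theorem for flag $d$-Leray complexes]{Regularity of edge ideals, Tur\'an's theorem, and a dimension-free fractional Helly theorem for flag $d$-Leray complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tur\'an's theorem bounds the independence number of a graph from below in terms of its degrees. We prove a strengthening that involves the Castelnuovo--Mumford regularity of the edge ideal: if $G$ has independence number $r$ and $\reg(S/I(G))\leq d$, then $\sum_v 1/(\deg v+t)\leq d+(r-d)/t$ for every $t\geq 1$. The case $t=1$ is the Caro--Wei inequality.

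We apply this to Kalai's upper bound conjecture for flag $d$-Leray complexes. If such a complex has $n$ vertices and at most $\gamma n^2/(2d)$ missing edges, where $\gamma<1$, then it has a face of size at least $(1-\sqrt\gamma)^2n$. The range of $\gamma$ is best possible, and the constant, which does not depend on $d$, is the square of the conjectured optimal one. Consequently, the conjectured minimum number of missing edges is asymptotically correct, uniformly in $d$, whenever all faces have size $o(n)$. For $d$-collapsible flag complexes we prove the edge case of the conjecture exactly. The full conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on an $n$-element vertex set $V$, and let $S=\mathbb{Q}[x_v\mid v\in V]$. The \textit{edge ideal} $I(G)$ is generated by the monomials $x_ux_v$ with $uv\in E(G)$. It is the Stanley--Reisner ideal of the complex $\Ind(G)$ whose faces are the independent sets of $G$. Complexes of this form are called \textit{flag}, and the edges of $G$ are their \textit{missing edges}. The Krull dimension of $S/I(G)$ is the independence number of $G$. Its regularity, which can be much smaller, is described by the following consequence of Hochster's formula. All homology in this paper is reduced and has rational or, equivalently, real coefficients.

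\begin{theorem}[Hochster \cite{Hochster}]\label{thm:Hochster}
For a simplicial complex $\Delta$ on $V$ with Stanley--Reisner ideal $I_\Delta$,
\[
\reg(S/I_\Delta)=\max\{j\mid \tilde H_{j-1}(\Delta[W])\neq 0\textrm{ for some }W\subseteq V\}.
\]
\end{theorem}

A complex for which this number is at most $d$ is \textit{$d$-Leray}. The main examples are nerves of finite families of convex sets in $\mathbb{R}^d$, and a large part of Helly theory asks which intersection theorems follow from the Leray property alone; see \cite{BaranyKalai}. The upper bound theorem of Kalai \cite{Kalai1984} and Eckhoff \cite{Eckhoff1985} is one of them (see \cite{KalaiShifting}), and it has the following consequence. We write $f_k(\Delta)$ for the number of $k$-dimensional faces.

\begin{theorem}[Optimal fractional Helly theorem]\label{thm:frac}
If $\Delta$ is $d$-Leray, has $n\geq d+1$ vertices, and satisfies $f_d(\Delta)\geq\alpha\binom{n}{d+1}$, then some face of $\Delta$ has at least $(1-(1-\alpha)^{1/(d+1)})n$ vertices.
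\end{theorem}

The optimal colorful form of Theorem \ref{thm:frac} was proved for $d$-collapsible complexes by Bulavka, Goodarzi and Tancer \cite{BGT}, and recently for all $d$-Leray complexes by McGinnis \cite{McGinnis}.

This paper concerns another refinement, in which $\Delta$ is flag. For a nerve, this means that pairwise intersecting sets have a common point, so it is natural to count intersecting pairs instead of $(d+1)$-tuples. For $1\leq d\leq r\leq n$, let $T(n,r,d)$ be the independence complex of the graph consisting of $r-d$ isolated vertices and $d$ disjoint cliques, as equal in size as possible, on the other $n-r+d$ vertices. This is the nerve of a family of axis-parallel boxes in $\mathbb{R}^d$: take $r-d$ copies of a cube, together with disjoint slices of that cube in each coordinate direction. Eckhoff \cite{Eckhoff1988} proved that $T(n,r,d)$ maximizes all face numbers among nerves of $n$ such boxes with no $r+1$ sharing a point. Kalai conjectured that only the flag and Leray properties matter.

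\begin{conjecture}[Kalai, see \cite{Zheng}]\label{conj:Kalai}
Let $1\leq d\leq r\leq n$, and let $\Delta$ be a flag $d$-Leray complex on $n$ vertices whose faces have size at most $r$. Then $f_k(\Delta)\leq f_k(T(n,r,d))$ for all $k$.
\end{conjecture}

Write $m(\Delta)=\binom n2-f_1(\Delta)$ for the number of missing edges. Building the $d$ cliques one vertex at a time gives
\begin{equation}\label{eq:T}
m(T(n,r,d))=\sum_{i=1}^{n-r}\left\lceil \frac id\right\rceil,\qquad\textrm{and hence}\qquad \frac{(n-r)^2}{2d}\leq m(T(n,r,d))\leq\frac{(n-r+d)^2}{2d}.
\end{equation}
For $r=d$, the case $k=1$ of Conjecture \ref{conj:Kalai} follows from Tur\'an's theorem. In general, this case implies the following fractional Helly statement for pairs.

\begin{conjecture}\label{conj:pairs}
Let $d\geq 1$ and $\gamma\in[0,1)$. If $\Delta$ is a flag $d$-Leray complex on $n$ vertices with $m(\Delta)\leq\gamma n^2/(2d)$, then some face of $\Delta$ has at least $(1-\sqrt\gamma)n$ vertices.
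\end{conjecture}

By (\ref{eq:T}), the constant $1-\sqrt\gamma$ cannot be increased, and for $\gamma=1$ there need not be any face with more than $d$ vertices.

Two standard arguments bear on Conjecture \ref{conj:pairs}. The first uses the fact that an induced matching of $G$ has at most $\reg(S/I(G))$ edges \cite{Katzman}. A greedy choice then gives $m(\Delta)\geq (n-r)^2/(4d)$, which says nothing once $\gamma\geq 1/2$. The second finds many faces of size $d+1$ by supersaturation \cite{MoonMoser} and applies Theorem \ref{thm:frac}. This works for all $\gamma<1$, but the resulting constant is exponentially small in $d$. Counting larger faces instead leads to an exponential dependence on $1/(1-\gamma)$. Our goal is a bound that covers every $\gamma<1$, is independent of $d$, and is polynomial in $1-\gamma$.

\subsection{Main results}

Our main algebraic result is a lower bound on the regularity of an edge ideal. For a function $w$ on $V$ and $U\subseteq V$, put $w(U)=\sum_{v\in U}w_v$. The set of neighbors of $v$ in $G$ is denoted by $N(v)$.

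\begin{theorem}\label{thm:alg}
Let $G$ be a graph on $V$ with $\reg(S/I(G))\leq d$.
\begin{itemize}
\item[(a)] If every independent set of $G$ has size at most $r$, then for every real $t\geq 1$,
\[
\sum_{v\in V}\frac{1}{\deg v+t}\leq d+\frac{r-d}{t}.
\]
\item[(b)] Let $w:V\to\mathbb{R}_{>0}$, and suppose that $w(B)\leq\beta$ for every independent set $B$. Then for every real $t>0$,
\[
\sum_{v\in V}\frac{w_v}{w(N(v))+t}\leq d+\frac{\beta}{t}.
\]
\end{itemize}
\end{theorem}

At $t=1$ the regularity cancels from (a), and what remains is the Caro--Wei form of Tur\'an's theorem \cite{Caro,Wei}. As $t$ grows, the regularity takes over the role of the independence number. Optimizing $t$ in (b) gives our main combinatorial result.

\begin{theorem}\label{thm:comb}
Let $d\geq 1$, and let $\Delta$ be a flag $d$-Leray complex on $n$ vertices whose faces have size at most $r$. Then
\[
\sqrt{2d\,m(\Delta)}+\sqrt{rn}\geq n.
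\]
\end{theorem}

This proves Conjecture \ref{conj:pairs} with its constant squared, and it proves the edge case of Conjecture \ref{conj:Kalai} up to a factor that tends to $1$ as $r/n\to0$, however large $d$ is.

\begin{corollary}[Dimension-free fractional Helly theorem]\label{cor:helly}
Let $d\geq1$, and let $\Delta$ be a flag $d$-Leray complex on $n$ vertices.
\begin{itemize}
\item[(a)] If $m(\Delta)\leq\gamma n^2/(2d)$ with $\gamma\in[0,1)$, then some face of $\Delta$ has at least $(1-\sqrt\gamma)^2n$ vertices.
\item[(b)] If the faces of $\Delta$ have size at most $r$, where $d\leq r\leq n$, then
\[
m(\Delta)\geq\left(1-\sqrt{r/n}\right)^2 m(T(n,r,d)).
\]
\end{itemize}
\end{corollary}

Applying Theorem \ref{thm:comb} to induced subcomplexes also bounds the higher face numbers.

\begin{theorem}\label{thm:faces}
Let $d\geq1$ and $1\leq r\leq n$, let $\Delta$ be a flag $d$-Leray complex on $n$ vertices whose faces have size at most $r$, and put $p=1-\sqrt{r/n}$. Then for every $k\geq 1$,
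\[
f_{k-1}(\Delta)\leq\frac{n^k}{k!}\sum_{j=0}^k\binom kj p^j(1-p)^{k-j}\left(1-\frac pd\right)^{\binom j2}.
\]
\end{theorem}

For comparison, when $k$ and $d$ are fixed and $n\to\infty$, the leading term of $f_{k-1}(T(n,r,d))$ is given by the same expression with $p=1-r/n$ and with the last factor replaced by $\prod_{i=0}^{j-1}(1-i/d)$.

These results fall short of the exact statements of Conjectures \ref{conj:Kalai} and \ref{conj:pairs}. For $d$-collapsible complexes, whose definition is recalled in Section \ref{sec:collapsible}, an elementary argument gives the exact bound on edges. This class contains all nerves of convex sets in $\mathbb{R}^d$ \cite{Wegner}, so the edge case of Eckhoff's theorem on boxes extends to every family of convex sets whose nerve is flag.

\begin{theorem}\label{thm:collapsible}
Conjecture \ref{conj:pairs} and the case $k=1$ of Conjecture \ref{conj:Kalai} hold for flag $d$-collapsible complexes.
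\end{theorem}

By the universal coefficient theorem, a complex that is $d$-Leray over some field is $d$-Leray over $\mathbb{Q}$. The results above therefore hold over every field.

\section{Weighted Laplacians and preliminary results}

Let $G$ be a graph on $V$, and let $U\subseteq V$. We call a function $y:U\to\mathbb{R}_{>0}$ \textit{admissible} if
\begin{equation}\label{eq:adm}
\sum_{uv\in E(G[U])}y_uy_v(\varphi_u-\varphi_v)^2\leq\sum_{v\in U}y_v\varphi_v^2\qquad\textrm{for all }\varphi\in\mathbb{R}^U.
\end{equation}
Each edge is counted once in the sum. The condition says that the vertex-weighted Laplacian of $G[U]$ has no eigenvalue greater than $1$.

We will use two immediate properties. First, the restriction of an admissible function to a subset $W\subseteq U$ is admissible: extend $\varphi\in\mathbb{R}^W$ by zero, and discard the terms on the left that come from edges leaving $W$. Second, (\ref{eq:adm}) remains true when the $\varphi_v$ are vectors in a Euclidean space and squares are read as squared norms, as one sees by summing over coordinates.

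The proof of Theorem \ref{thm:alg} has three ingredients. An admissible function of large total weight forces homology to vanish in low degrees. Deleting part of an independent set always produces some nonzero homology. Finally, every graph has an induced subgraph with an admissible function whose total weight is large and whose individual values are small.

\subsection{Admissible weights and vanishing of homology}

The next proposition is a weighted form of the vanishing theorem of Aharoni, Berger and Meshulam \cite{ABM}, which belongs to the circle of ideas initiated by Garland \cite{Garland}; see also Lew \cite{Lew} for vertex-weighted statements. We give a direct proof.

\begin{proposition}\label{prop:Garland}
Let $y:W\to\mathbb{R}_{>0}$ be admissible. If $\tilde H_{j-1}(\Ind(G)[W])\neq0$, then $y(W)\leq j$.
\end{proposition}

\begin{proof}
If $j=0$, then $W$ is empty and there is nothing to prove. Assume $j\geq1$.

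Let $\Lambda$ be the exterior algebra of $\mathbb{R}^W$, with the inner product for which the monomials $e_\sigma$, $\sigma\subseteq W$, are orthonormal. Let $\iota_v$ be the adjoint of left multiplication by $e_v$, and set
\[
\omega=\sum_{v\in W}\sqrt{y_v}\,e_v,\qquad \iota=\sum_{v\in W}\sqrt{y_v}\,\iota_v.
\]
Let $C_i\subseteq\Lambda^i$ be spanned by the $e_\sigma$ with $\sigma$ independent of size $i$. After rescaling each $e_\sigma$, the complex $(C_\bullet,\iota)$ becomes the augmented chain complex of $\Ind(G)[W]$, with $C_i$ in dimension $i-1$. By hypothesis there is a unit vector $z\in C_j$ such that $\iota z=0$ and $z$ is orthogonal to $\iota C_{j+1}$.

The identity $\iota(\omega\wedge z)+\omega\wedge\iota z=\|\omega\|^2z$ gives
\[
\|\omega\wedge z\|^2=\langle z,\iota(\omega\wedge z)\rangle=\|\omega\|^2=y(W).
\]
Moreover, $\omega\wedge z$ is orthogonal to $C_{j+1}$, so every set in its support contains an edge of $G$. Therefore
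\begin{equation}\label{eq:union}
y(W)=\|\omega\wedge z\|^2\leq\sum_{uv\in E(G[W])}\|\iota_u\iota_v(\omega\wedge z)\|^2.
\end{equation}
Put $\varphi_v=\iota_vz/\sqrt{y_v}\in\Lambda^{j-1}$. If $uv$ is an edge, then $\iota_u\iota_vz=0$ because $z\in C_j$, and hence
\[
\iota_u\iota_v(\omega\wedge z)=\sqrt{y_v}\,\iota_uz-\sqrt{y_u}\,\iota_vz=\sqrt{y_uy_v}\,(\varphi_u-\varphi_v).
\]
Combining (\ref{eq:union}) with the vector-valued form of (\ref{eq:adm}), we obtain
\[
y(W)\leq\sum_{v\in W}y_v\|\varphi_v\|^2=\sum_{v\in W}\|\iota_vz\|^2=j\|z\|^2=j.\qedhere
\]
\end{proof}

\subsection{Induced subcomplexes with nonzero homology}

Proposition \ref{prop:Garland} does not by itself bound the regularity, since $\Ind(G)[W]$ may be acyclic. The following lemma removes this obstacle at the cost of one independent set. It is a multigraded form of the standard fact that the projective dimension of $S/I$ is at least the height of each minimal prime of $I$.

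\begin{lemma}\label{lem:nonzero}
Let $U\subseteq V$, let $B$ be a maximal independent set of $G[U]$, and put $C=U\setminus B$. There is a subset $B'\subseteq B$ such that
\[
\tilde H_{|B'|-1}(\Ind(G)[C\cup B'])\neq0.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\Ind(G)[U]$ and write $B=\{b_1,\dots,b_s\}$. For $0\leq i\leq s$, let $\Gamma_i$ be the link of $\{b_{i+1},\dots,b_s\}$ in $\Gamma$. We construct $B_i\subseteq\{b_1,\dots,b_i\}$ with
\[
\tilde H_{|B_i|-1}(\Gamma_i[C\cup B_i])\neq0.
\]
Since $\Gamma_s=\Gamma$, we can then take $B'=B_s$.

The maximality of $B$ gives $\Gamma_0=\{\emptyset\}$, which has nonzero homology in degree $-1$, so $B_0=\emptyset$ works. Given $B_{i-1}$, put $q=|B_{i-1}|$ and $X=\Gamma_i[C\cup B_{i-1}\cup\{b_i\}]$. The link of $b_i$ in $X$ is $\Gamma_{i-1}[C\cup B_{i-1}]$, and its deletion is $\Gamma_i[C\cup B_{i-1}]$. The Mayer--Vietoris sequence for the star and the deletion of $b_i$ contains
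\[
\tilde H_q(X)\longrightarrow\tilde H_{q-1}(\lk_X b_i)\longrightarrow\tilde H_{q-1}(\Gamma_i[C\cup B_{i-1}]).
\]
The middle group is nonzero, so one of the outer groups is nonzero. Take $B_i=B_{i-1}\cup\{b_i\}$ if the left one is nonzero, and $B_i=B_{i-1}$ otherwise.
\end{proof}

\subsection{A regularized Motzkin--Straus program}

Let $A$ be the adjacency matrix of $G$. Given positive numbers $(t_v)_{v\in V}$, let $M=A+\mathrm{diag}(t_v)$ and define
\[
\Phi(y)=2y(V)-y^{\mathsf T}My\qquad\textrm{for }y\in\mathbb{R}_{\geq0}^V.
\]
When every $t_v$ equals $1$, maximizing $\Phi$ is a form of the program of Motzkin and Straus \cite{MotzkinStraus}. Changing its diagonal is a familiar device in optimization; see for instance Bomze \cite{Bomze}. The key observation for us is that the first and second order conditions at a maximum combine to give exactly (\ref{eq:adm}), while a large diagonal keeps each coordinate of the maximizer small.

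\begin{proposition}\label{prop:MS}
The function $\Phi$ attains its maximum. If $y$ is a maximizer and $U$ is its support, then:
\begin{itemize}
\item[(a)] $y(U)=\Phi(y)$,
\item[(b)] $y_v\leq1/t_v$ for every $v\in U$,
\item[(c)] the restriction of $y$ to $U$ is admissible.
\end{itemize}
\end{proposition}

\begin{proof}
On the nonnegative orthant we have $\Phi(y)\leq\sum_v(2y_v-t_vy_v^2)$, which tends to $-\infty$ as $\|y\|\to\infty$. Thus a maximizer exists.

The point $y$ is an unconstrained local maximum of the quadratic function $\Phi$ on $\mathbb{R}^U$. Hence the principal submatrix $M[U]$ is positive semidefinite, and
\begin{equation}\label{eq:stationary}
(Ay)_v+t_vy_v=1\qquad\textrm{for every }v\in U.
\end{equation}
Multiplying (\ref{eq:stationary}) by $y_v$ and summing gives $y^{\mathsf T}My=y(U)$, which proves (a). Since $(Ay)_v\geq0$, equation (\ref{eq:stationary}) also proves (b).

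For (c), let $\varphi\in\mathbb{R}^U$ and put $\psi_v=y_v\varphi_v$. Expanding the squares and using (\ref{eq:stationary}),
\begin{align*}
\sum_{uv\in E(G[U])}y_uy_v(\varphi_u-\varphi_v)^2
&=\sum_{v\in U}y_v(Ay)_v\varphi_v^2-\psi^{\mathsf T}A[U]\psi\\
&=\sum_{v\in U}y_v\varphi_v^2-\psi^{\mathsf T}M[U]\psi\\
&\leq\sum_{v\in U}y_v\varphi_v^2.\qedhere
\end{align*}
\end{proof}

The passage from $V$ to the support $U$ is what lets us dispense with any hypothesis on the spectrum of $G$. It is permissible because regularity cannot increase on passing to an induced subgraph.

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:alg}}

We first estimate the maximum of $\Phi$.

\begin{lemma}\label{lem:test}
Let $w:V\to\mathbb{R}_{>0}$ and $t>0$, and take $t_v=t/w_v$. Then
\[
\max\Phi\geq\sum_{v\in V}\frac{w_v}{w(N(v))+t}.
\]
\end{lemma}

\begin{proof}
Put $a_v=1/(w(N(v))+t)$ and $x_v=w_va_v$. Since $2a_ua_v\leq a_u^2+a_v^2$,
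\[
x^{\mathsf T}Mx=\sum_{uv\in E(G)}2w_uw_va_ua_v+t\sum_{v\in V}w_va_v^2\leq\sum_{v\in V}w_v\bigl(w(N(v))+t\bigr)a_v^2=x(V).
\]
Hence $\Phi(x)\geq x(V)$, and $x(V)$ is the sum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We treat both parts together, with $w_v=1$ for all $v$ in part (a). Take $t_v=t/w_v$, and let $y$ be a maximizer of $\Phi$, with support $U$. Choose a maximal independent set $B$ of $G[U]$, and let $B'\subseteq B$ be given by Lemma \ref{lem:nonzero}. Put $j=|B'|$ and $W=(U\setminus B)\cup B'$, so that
\[
\tilde H_{j-1}(\Ind(G)[W])\neq0.
\]
Theorem \ref{thm:Hochster} gives $j\leq d$. By Proposition \ref{prop:MS}(c), $y$ is admissible on $U$, and therefore on $W$. Proposition \ref{prop:Garland} now gives $y(W)\leq j$. Using Lemma \ref{lem:test} and Proposition \ref{prop:MS}(a) and (b), we conclude that
\[
\sum_{v\in V}\frac{w_v}{w(N(v))+t}\leq y(U)=y(W)+y(B\setminus B')\leq j+\frac{w(B\setminus B')}{t}.
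\]
In part (b), the right side is at most $d+\beta/t$, since $B$ is independent. In part (a), it is at most
\[
j+\frac{r-j}{t}=\frac rt+j\left(1-\frac1t\right)\leq d+\frac{r-d}{t},
\]
where the last step uses $t\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comb}}

\begin{proof}[Proof of Theorem \ref{thm:comb}]
Write $\Delta=\Ind(G)$ and $m=m(\Delta)=|E(G)|$. If $m=0$, then $r\geq n$ and we are done, so assume $m>0$. Apply Theorem \ref{thm:alg}(b) with $w_v=1$ and $\beta=r$. Together with the Cauchy--Schwarz inequality, it gives
\[
\frac{n^2}{2m+tn}\leq\sum_{v\in V}\frac1{\deg v+t}\leq d+\frac rt\qquad\textrm{for every }t>0.
\]
With $t=\sqrt{2mr/(dn)}$, this becomes
\[
n^2\leq 2dm+rn+tdn+\frac{2mr}{t}=\left(\sqrt{2dm}+\sqrt{rn}\right)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:helly}]
For (a), let $r$ be the size of a largest face. Since $\sqrt{2d\,m(\Delta)}\leq\sqrt\gamma\,n$, Theorem \ref{thm:comb} gives $\sqrt{rn}\geq(1-\sqrt\gamma)n$, as required. For (b), Theorem \ref{thm:comb} gives
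\[
m(\Delta)\geq\left(1-\sqrt{r/n}\right)^2\frac{n^2}{2d},
\]
and $n^2/(2d)\geq m(T(n,r,d))$ by (\ref{eq:T}), because $r\geq d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:faces}}

Keep the notation of the theorem, write $\Delta=\Ind(G)$, and put
\[
s_0=\sqrt{rn}=(1-p)n,\qquad\lambda=1-\frac pd,\qquad g(s)=\min\{s,\ s_0+\lambda(s-s_0)\}.
\]
We have $r\leq s_0\leq n$ and $0<\lambda\leq1$. On $[0,\infty)$, the function $g$ is nonnegative, nondecreasing and $1$-Lipschitz.

\begin{lemma}\label{lem:link}
Every induced subgraph of $G$ on $s\geq1$ vertices has a vertex with at most $g(s-1)$ non-neighbors other than itself.
\end{lemma}

\begin{proof}
Let $D$ be the maximum degree of the subgraph. It suffices to show $s-D\leq g(s)$, since then $s-1-D\leq g(s)-1\leq g(s-1)$. This is clear if $s\leq s_0$.

Suppose $s>s_0$, so that $s>r$. The independence complex of the subgraph is flag and $d$-Leray, and it has at most $sD/2$ missing edges. Theorem \ref{thm:comb} therefore gives $dD\geq(\sqrt s-\sqrt r)^2$. Since $2\sqrt{sr}\leq(1-p)s+r/(1-p)$ and $r=(1-p)s_0$,
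\[
dD\geq s-2\sqrt{sr}+r\geq p(s-s_0).
\]
Hence $s-D\leq s_0+\lambda(s-s_0)=g(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
Define nonnegative nondecreasing functions on $[0,\infty)$ by
\[
Q_0(s)=1,\qquad Q_k(s)=\int_0^sQ_{k-1}(g(u))\,du.
\]
We claim that an induced subcomplex of $\Delta$ on $s$ vertices has at most $Q_k(s)$ faces of size $k$. This is clear if $s=0$ or $k=0$. Otherwise, choose a vertex as in Lemma \ref{lem:link}. Since $\Delta$ is flag, both the deletion and the link of this vertex are induced subcomplexes of $\Delta$. By induction on $s$, the number of faces of size $k$ is at most
\[
Q_k(s-1)+Q_{k-1}(g(s-1))\leq Q_k(s-1)+\int_{s-1}^sQ_{k-1}(g(u))\,du=Q_k(s).
\]
This proves the claim.

It remains to compute $Q_k(n)$. For $s\leq s_0$ we have $Q_k(s)=s^k/k!$. For $x\geq0$ we have
\[
Q_k(s_0+x)=\sum_{j=0}^k\lambda^{\binom j2}\,\frac{x^j}{j!}\,\frac{s_0^{k-j}}{(k-j)!}.
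\]
Indeed, the two sides agree at $x=0$. By induction on $k$ and the identity $\binom j2=\binom{j-1}2+(j-1)$, both have derivative $Q_{k-1}(s_0+\lambda x)$. Substituting $s_0=(1-p)n$ and $x=pn$ gives the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:collapsible}}\label{sec:collapsible}

Suppose that $\sigma$ is a face of size at most $d$, possibly empty, that lies in exactly one maximal face of a complex. Removing all faces that contain $\sigma$ is an \textit{elementary $d$-collapse}. A complex is \textit{$d$-collapsible} if all of its faces can be removed by a sequence of such steps. Wegner \cite{Wegner} showed that these complexes are $d$-Leray. The property passes to the induced subcomplex on any set $W$: a collapse at $\sigma$ restricts to a collapse at $\sigma$ if $\sigma\subseteq W$, and has no effect otherwise.

\begin{proof}[Proof of Theorem \ref{thm:collapsible}]
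Let $\Delta=\Ind(G)$ be $d$-collapsible with $n$ vertices, and let $h$ be $n$ minus the size of a largest face. We show by induction on $n$ that
\begin{equation}\label{eq:collapsible}
m(\Delta)\geq\sum_{i=1}^h\left\lceil\frac id\right\rceil.
\end{equation}
This is clear when $h=0$, so assume $h\geq1$. Let $\sigma$ be the face used in the first collapse, and let $F$ be the unique maximal face containing it. For each vertex $v\notin F$, the set $\sigma\cup\{v\}$ is not a face, so $v$ is adjacent in $G$ to a vertex of $\sigma$. There are at least $h$ such vertices $v$, and $|\sigma|\leq d$. Hence some vertex of $\sigma$ has degree at least $\lceil h/d\rceil$. Deleting it leaves a flag $d$-collapsible complex whose value of $h$ is smaller by at most one, and (\ref{eq:collapsible}) follows.

If the faces of $\Delta$ have size at most $r$, then $h\geq n-r$. Thus (\ref{eq:T}) and (\ref{eq:collapsible}) give $m(\Delta)\geq m(T(n,r,d))$, which is the case $k=1$ of Conjecture \ref{conj:Kalai}. Finally, (\ref{eq:collapsible}) gives $m(\Delta)\geq h^2/(2d)$. If $m(\Delta)\leq\gamma n^2/(2d)$, it follows that $h\leq\sqrt\gamma\,n$, which is the assertion of Conjecture \ref{conj:pairs}.
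\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} R.~Aharoni, E.~Berger and R.~Meshulam, \textit{Eigenvalues and homology of flag complexes and vector representations of graphs}, Geom. Funct. Anal. \textbf{15} (2005), 555--566.

\bibitem{BaranyKalai} I.~B\'ar\'any and G.~Kalai, \textit{Helly-type problems}, Bull. Amer. Math. Soc. \textbf{59} (2022), 471--502.

\bibitem{Bomze} I.~M.~Bomze, \textit{Evolution towards the maximum clique}, J. Global Optim. \textbf{10} (1997), 143--164.

\bibitem{BGT} D.~Bulavka, A.~Goodarzi and M.~Tancer, \textit{Optimal bounds for the colorful fractional Helly theorem}, 37th International Symposium on Computational Geometry (SoCG 2021).

\bibitem{Caro} Y.~Caro, \textit{New results on the independence number}, Technical Report, Tel Aviv University, 1979.

\bibitem{Eckhoff1985} J.~Eckhoff, \textit{An upper-bound theorem for families of convex sets}, Geom. Dedicata \textbf{19} (1985), 217--227.

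\bibitem{Eckhoff1988} J.~Eckhoff, \textit{Intersection properties of boxes. Part I: An upper-bound theorem}, Israel J. Math. \textbf{62} (1988), 283--301.

\bibitem{Garland} H.~Garland, \textit{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. \textbf{97} (1973), 375--423.

\bibitem{Hochster} M.~Hochster, \textit{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in: Ring Theory II, Dekker, 1977, 171--223.

\bibitem{Kalai1984} G.~Kalai, \textit{Intersection patterns of convex sets}, Israel J. Math. \textbf{48} (1984), 161--174.

\bibitem{KalaiShifting} G.~Kalai, \textit{Algebraic shifting}, Adv. Stud. Pure Math. \textbf{33} (2002), 121--163.

\bibitem{Katzman} M.~Katzman, \textit{Characteristic-independence of Betti numbers of graph ideals}, J. Combin. Theory Ser. A \textbf{113} (2006), 435--454.

\bibitem{Lew} A.~Lew, \textit{Laplacian eigenvalues of independence complexes via additive compound matrices}, Discrete Analysis (2024).

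\bibitem{McGinnis} D.~McGinnis, \textit{Multi-graded generic initial ideals, regularity, and the optimal colorful fractional Helly theorem for $d$-Leray complexes}, arXiv:2608.25891 (2026).

\bibitem{MoonMoser} J.~W.~Moon and L.~Moser, \textit{On a problem of Tur\'an}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{7} (1962), 283--286.

\bibitem{MotzkinStraus} T.~S.~Motzkin and E.~G.~Straus, \textit{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem{Wegner} G.~Wegner, \textit{$d$-collapsing and nerves of families of convex sets}, Arch. Math. \textbf{26} (1975), 317--321.

\bibitem{Wei} V.~K.~Wei, \textit{A lower bound on the stability number of a simple graph}, Bell Laboratories Technical Memorandum, 1981.

\bibitem{Zheng} H.~Zheng, \textit{Face enumeration on flag complexes and flag spheres}, arXiv:1809.03835.

\end{thebibliography}

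\end{document}
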